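\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Arch heights and the sharp Tur\'an inequality in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best constant in Tur\'an's inequality $\|P^{(k)}\|_p\geq M\|P\|_q$ for polynomials of degree $n$ with all zeroes in $[-1,1]$, for all $1\leq k\leq n$ and $1\leq p\leq q\leq\infty$. It is attained by one of the polynomials $(1+x)^r(1-x)^{n-r}$. One can take $r=\lfloor n/2\rfloor$ if $k=1$, $p=q$ and $n\geq4$, and also if $(k,p,q)\neq(1,1,\infty)$ is fixed and $n$ is large. This extends the results of Er\H{o}d and Bojanov for $q=\infty$, and of Varma for $k=1$, $p=q=2$. Among real-rooted trigonometric polynomials of degree $d$, the extremal one is $(\cos\frac\theta2)^{2d}$, for every $k$. This is a special case of a sharp lower bound for the finite free multiplicative convolution. The proofs rest on a new structural fact: $\int|P^{(k)}|^p$ is a superadditive function of the local maxima of $|P|$.
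\end{abstract}

\maketitle

\section{Main results}

\subsection{Introduction}
Let $\cP_n$ be the set of real polynomials of degree exactly $n$ whose zeroes all lie in $[-1,1]$, and let $\|\cdot\|_p$ be the norm of $L^p[-1,1]$. For $1\leq k\leq n$ put
\[
M_{n,k}(p,q):=\inf_{P\in\cP_n}\frac{\|P^{(k)}\|_p}{\|P\|_q}.
\]
In 1939, Tur\'an~\cite{turan} proved that $M_{n,1}(\infty,\infty)\geq\sqrt n/6$. \emph{Tur\'an's extremal problem} asks for the exact value of $M_{n,k}(p,q)$ and for the polynomials attaining it. Surveys can be found in~\cite{MR} and~\cite[Section~1.2]{GR}. We summarize what is known, mostly following the latter.

\medskip\noindent
\textit{The case $q=\infty$}. Er\H{o}d~\cite{erod} computed $M_{n,1}(\infty,\infty)$ for every $n$, and Babenko and Pichugov~\cite{BP1} computed $M_{n,2}(\infty,\infty)$. Bojanov~\cite{B93} found $M_{n,k}(p,\infty)$ for all $k$ and all $1\leq p\leq\infty$. A central tool in this area is a monotonicity principle of Bojanov and Rahman~\cite{BR}; see also~\cite{BN}. The graph of $|P|$ is a sequence of arches, and lowering the arches decreases the norms of all derivatives of $P$. When $q=\infty$, one may therefore discard all arches but the highest.

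\medskip\noindent
\textit{The case $q<\infty$}. Now every arch contributes to $\|P\|_q$, and none can be discarded. Varma~\cite{V76,V83} treated $k=1$, $p=q=2$. For even $n$ he obtained
\begin{equation}\label{eq:varma}
M_{n,1}(2,2)^2=\frac n2+\frac34+\frac3{4(n-1)}.
\end{equation}
This is the only case with $q<\infty$ in the list of best constants in~\cite{GR}, and we know of no later addition to that list. Weighted variants are studied in~\cite{UV}. For general exponents, Zhou~\cite{zhou} proved that $M_{n,1}(p,q)\geq c_{p,q}(\sqrt n)^{1-1/p+1/q}$ whenever $p\leq q$ and $1-1/p+1/q\geq0$. Further estimates of this kind are due to Komarov~\cite{komarov}.

\medskip\noindent
\textit{Trigonometric polynomials}. The same question can be asked for trigonometric polynomials with only real zeroes. Sharp inequalities in a number of special cases were proved by Babenko and Pichugov~\cite{BP1,BP2} and by Tyrygin~\cite{tyrygin}. Bojanov~\cite{B96} settled the case $q=\infty$ for all $k$ and all $p\geq1$.

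\subsection{Main result}
We solve Tur\'an's problem for derivatives of all orders in the range $1\leq p\leq q\leq\infty$. For $0\leq r\leq n$ let
\[
B_r(x):=c_{n,r}\,(x+1)^r(x-1)^{n-r},
\]
where $c_{n,r}>0$ is chosen so that $\|B_r\|_\infty=1$.

\begin{theorem}\label{theo:main}
Let $1\leq k\leq n$ and $1\leq p\leq q\leq\infty$. Then
\begin{equation}\label{eq:main}
M_{n,k}(p,q)=\min_{0\leq r\leq n}\frac{\|B_r^{(k)}\|_p}{\|B_r\|_q}.
\end{equation}
If $p<\infty$, every extremal polynomial is a constant multiple of one of $B_0,\ldots,B_n$.
\end{theorem}

The next theorem locates the minimum for the first derivative in every degree, and for a fixed higher derivative in large degree.

\begin{theorem}\label{theo:which}
Let $1\leq p\leq q\leq\infty$.
\begin{itemize}
\item[(i)] If $k=1$, the minimum in~\eqref{eq:main} is attained at $r=0$ or at $r=\lfloor n/2\rfloor$.
\item[(ii)] If $k=1$, $p=q$ and $n\geq4$, it is attained at $r=\lfloor n/2\rfloor$.
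\item[(iii)] Fix $(k,p,q)\neq(1,1,\infty)$, so that $\gamma:=k-\frac1p+\frac1q>0$. For all sufficiently large $n$, the minimum is attained exactly at $r=\lfloor n/2\rfloor$ and $r=\lceil n/2\rceil$. With $g(t)=\ee^{-t^2/2}$,
\begin{equation}\label{eq:asympt}
\lim_{n\to\infty}\frac{M_{n,k}(p,q)}{n^{\gamma/2}}=\frac{\|g^{(k)}\|_{L^p(\R)}}{\|g\|_{L^q(\R)}}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{example}[The first derivative in $L^p$]
Let $n\geq4$ be even and $1\leq p<\infty$. Then $(1-x^2)^{n/2}$ is extremal. In terms of the Beta function, the sharp inequality reads
\[
\int_{-1}^1|P'(x)|^p\dd x\;\geq\;n^p\,\frac{\mathrm B\big(\frac{p+1}2,\frac{(n-2)p}2+1\big)}{\mathrm B\big(\frac12,\frac{np}2+1\big)}\int_{-1}^1|P(x)|^p\dd x,\qquad P\in\cP_n.
\]
For $p=2$ the constant is~\eqref{eq:varma}.
\end{example}

Our method does not cover the cases $q<p$ and $p<1$. For $k\geq2$ and small $n$, we do not identify the minimizing $r$ in~\eqref{eq:main}.

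\subsection{Trigonometric polynomials and finite free convolution}
Let $d\geq1$, and let $\cT_d$ be the set of real trigonometric polynomials of degree $d$ having $2d$ real zeroes in a period, counted with multiplicities. Norms and integrals of periodic functions are taken over one period. Put $U(\theta):=(\cos\frac\theta2)^{2d}$. In terms of Fourier coefficients, define
\[
(T\boxtimes S)(\theta):=\sum_{j=-d}^d\frac{\widehat T(j)\,\widehat S(j)}{\widehat U(j)}\,\ee^{\ii j\theta},\qquad \widehat U(j)=4^{-d}\binom{2d}{d+j}.
\]
Up to normalization, this is the composition of Szeg\H{o}~\cite{szego}, also called the \emph{finite free multiplicative convolution}~\cite{MSS}. Its unit is $U$. Repeated differentiation is a convolution of this kind, as noted by Kabluchko~\cite[Section~2.2]{kabluchko}:
\begin{equation}\label{eq:diff_conv}
T^{(k)}=T\boxtimes U^{(k)}=(T\boxtimes U^{(k-1)})'.
\end{equation}

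\begin{theorem}\label{theo:trig}
Let $1\leq p\leq q\leq\infty$. For all $T,S\in\cT_d$,
\begin{equation}\label{eq:young}
\|(T\boxtimes S)'\|_p\geq\frac{\|S'\|_p}{\|U\|_q}\,\|T\|_q.
\end{equation}
In particular, for every $k\geq1$,
\begin{equation}\label{eq:trig}
\|T^{(k)}\|_p\geq\frac{\|U^{(k)}\|_p}{\|U\|_q}\,\|T\|_q.
\end{equation}
Equality holds if $T$ is a constant multiple of a translate of $U$. If $p<\infty$, it holds only then.
\end{theorem}

The plan of the proof is the following. In Section~\ref{sec:reduction} we deduce Theorem~\ref{theo:main} from two inequalities that compare each arch of $P$ with one of the $B_r$. These are proved in Section~\ref{sec:concavity}. There we use the heights of the arches as coordinates, and show that the local maxima and the slopes of $|P^{(k-1)}|$ are \emph{concave} in these coordinates. Concavity allows us to add up the contributions of all arches, whereas monotonicity retains only one. Section~\ref{sec:trig} treats the periodic case, and Section~\ref{sec:which} contains the proof of Theorem~\ref{theo:which}.

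\section{Proof of Theorem~\ref{theo:main}: Reduction to single arches}\label{sec:reduction}

\subsection{Arches and their heights}
Let $z_1\leq\ldots\leq z_n$ be the zeroes of $P\in\cP_n$, and put $z_0=-1$, $z_{n+1}=1$. The \emph{heights} of $P$ are the numbers
\[
H_r=H_r(P):=\max_{x\in I_r}|P(x)|,\qquad I_r:=[z_r,z_{r+1}],\qquad 0\leq r\leq n.
\]
The vector $H(P)=(H_0,\ldots,H_n)$ depends continuously on $P\in\cP_n$, and $\|P\|_\infty=\max_rH_r$. We have $H_r=0$ if and only if $I_r$ is a single point. Hence $P$ has only one nonzero height, say $H_r$, if and only if $P=\pm H_rB_r$.

Call a continuous function $\varphi:[0,\infty)\to[0,\infty)$ \emph{admissible} if $\varphi(v)/v$ is nondecreasing for $v>0$. The main example is $\varphi(v)=v^p$ with $p\geq1$. The next theorem will be proved in Section~\ref{sec:concavity}.

\begin{theorem}\label{theo:arches}
Let $P\in\cP_n$ and $1\leq k\leq n$. For every admissible $\varphi$,
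\begin{equation}\label{eq:super}
\int_{-1}^1\varphi(|P^{(k)}|)\dd x\geq\sum_{r=0}^n\int_{-1}^1\varphi(H_r|B_r^{(k)}|)\dd x.
\end{equation}
For every continuous $\chi:[0,\infty)\to[0,\infty)$ and every $0\leq r\leq n$,
\begin{equation}\label{eq:narrow}
\int_{I_r}\chi(|P|)\dd x\leq\int_{-1}^1\chi(H_r|B_r|)\dd x.
\end{equation}
\end{theorem}

\subsection{Proof of Theorem~\ref{theo:main} given Theorem~\ref{theo:arches}}\label{subsec:deduction}
Let $M$ be the right-hand side of~\eqref{eq:main}. Since $B_r\in\cP_n$, we have $M_{n,k}(p,q)\leq M$. Conversely, for $P\in\cP_n$,
\begin{equation}\label{eq:chain}
\begin{aligned}
\|P^{(k)}\|_p&\geq\big\|(H_r\|B_r^{(k)}\|_p)_r\big\|_{\ell^p}
\geq M\big\|(H_r\|B_r\|_q)_r\big\|_{\ell^p}\\
&\geq M\big\|(H_r\|B_r\|_q)_r\big\|_{\ell^q}\geq M\|P\|_q.
\end{aligned}
\end{equation}
The first inequality is~\eqref{eq:super} with $\varphi(v)=v^p$, and the third one uses $p\leq q$. The last one is~\eqref{eq:narrow} with $\chi(v)=v^q$, summed over $r$. Infinite exponents follow by taking limits. This proves~\eqref{eq:main}.

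Now let $p<\infty$ and suppose that $P$ has at least two nonzero heights. If $q=\infty$, the third inequality in~\eqref{eq:chain} is strict. If $q<\infty$, choose $r$ with $H_r>0$. Let $\mu$ be the image of the Lebesgue measure on $I_r$ under $|P|$, and let $\nu$ be the image of the Lebesgue measure on $[-1,1]$ under $H_r|B_r|$. By~\eqref{eq:narrow}, $\nu-\mu$ is a nonnegative measure. It has mass $2-|I_r|>0$ and no atom at $0$. Thus $\int v^q\dd\mu<\int v^q\dd\nu$, and the last inequality in~\eqref{eq:chain} is strict. In both cases $P$ is not extremal. \qed

\section{Concavity in the heights}\label{sec:concavity}

\subsection{Concave branches}
We begin with the part of the argument that does not involve polynomials. Let $\cC=(0,\infty)^N$. A \emph{branch} consists of smooth functions $(h,x)\mapsto F_h(x)$ on $\cC\times\R$ and $a(h)<b(h)$ on $\cC$ such that
\begin{itemize}
\item $F_{th}=tF_h$, $a(th)=a(h)$ and $b(th)=b(h)$ for all $t>0$;
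\item $F_h'>0$ on $(a(h),b(h))$;
\item $\alpha(h):=F_h(a(h))<0$ and $\beta(h):=F_h(b(h))>0$.
\end{itemize}
For $\alpha(h)<u<\beta(h)$, let $V(h,u)$ be the slope at level $u$. That is, $V(h,u)=F_h'(z)$, where $z\in(a(h),b(h))$ solves $F_h(z)=u$. The functions $\alpha,\beta,V$ are smooth and homogeneous of degree one. We call the branch \emph{concave} if $-\alpha$, $\beta$ and $V$ are concave. The first two conditions make the domain of $V$ a convex cone.

\begin{lemma}\label{lem:branch}
For a concave branch and $h,h'\in\cC$, the following hold.
\begin{itemize}
\item[(i)] If $\alpha(h)<u<\beta(h)$, then $V(h+h',u)$ is defined and $V(h+h',u)\geq V(h,u)$.
\item[(ii)] If $\varphi$ is admissible and $E(h):=\int_{a(h)}^{b(h)}\varphi(F_h')\dd x$, then $E(h+h')\geq E(h)+E(h')$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\alpha,\beta$ for the values at $h$, and $\alpha',\beta'$ for those at $h'$. A concave function that is homogeneous of degree one is superadditive. Therefore $V(h+h',\cdot)$ is defined on all of $(\alpha+\alpha',\beta+\beta')$, and
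\begin{equation}\label{eq:Vsuper}
V(h+h',u+u')\geq V(h,u)+V(h',u'),\qquad u\in(\alpha,\beta),\quad u'\in(\alpha',\beta').
\end{equation}
Taking $u'=0$ gives (i). Letting $u'\downarrow\alpha'$, respectively $u\uparrow\beta$, gives
\[
V(h+h',u+\alpha')\geq V(h,u),\qquad V(h+h',\beta+u')\geq V(h',u').
\]
Here $u+\alpha'$ and $\beta+u'$ range over the disjoint intervals $(\alpha+\alpha',\beta+\alpha')$ and $(\beta+\alpha',\beta+\beta')$. The substitution $u=F_h(x)$ shows that $E(h)=\int_\alpha^\beta\psi(V(h,u))\dd u$, where $\psi(v)=\varphi(v)/v$ is nonnegative and nondecreasing. Restricting the corresponding integral for $E(h+h')$ to these two intervals proves (ii).
\end{proof}

We shall verify concavity as follows. Say that a function has a \emph{local linear majorant} at a point if it is bounded above near that point by a linear function, with equality at the point. If the function is smooth, its Hessian at that point is then negative semidefinite. So a smooth function on an open convex set is concave if it has a local linear majorant at every point.

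\subsection{Heights as coordinates}
For the rest of this section, $\cC=(0,\infty)^{n+1}$, and $e_0,\ldots,e_n$ is the standard basis of $\R^{n+1}$. Let $\Omega$ be the set of real polynomials of degree $n$ with positive leading coefficient and $n$ simple zeroes in $(-1,1)$. It is an open connected subset of the space of real polynomials of degree at most $n$. For $P\in\Omega$, let $x_1<\ldots<x_{n-1}$ be the zeroes of $P'$, and put $x_0=-1$, $x_n=1$. Then
\[
H_i(P)=\eps_iP(x_i),\qquad\eps_i:=(-1)^{n-i},\qquad 0\leq i\leq n.
\]
That a polynomial is determined by its extreme values is classical; see~\cite{davis,BR}. We include a proof of the version we need.

\begin{lemma}\label{lem:coord}
The map $H:\Omega\to\cC$ is a diffeomorphism. Its inverse $h\mapsto P_h$ satisfies $P_{th}=tP_h$ for $t>0$. If $h\to ce_r$ with $c>0$, then $P_h\to cB_r$.
\end{lemma}

\begin{proof}
The nodes $x_0,x_n$ are fixed, and the others are simple zeroes of $P'$. Hence $H$ is smooth, with differential $f\mapsto(\eps_if(x_i))_{i=0}^n$. This linear map is invertible.

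Suppose that $P_j\in\Omega$ and $H(P_j)\to h\neq0$. The monic elements of $\cP_n$ form a compact set, and $\|P_j\|_\infty\to\max_ih_i>0$. So a subsequence converges to some $P\in\cP_n$ with positive leading coefficient and $H(P)=h$. If $h\in\cC$, no interval $I_r$ of $P$ degenerates, whence $P\in\Omega$. Thus $H$ is a proper local diffeomorphism, and therefore a covering of $\cC$. Since $\Omega$ is connected and $\cC$ is simply connected, $H$ is bijective. If instead $h=ce_r$, every such limit equals $cB_r$. Homogeneity is clear.
\end{proof}

\subsection{Two positive quadrature formulas}
Fix $P\in\Omega$ with nodes $x_0,\ldots,x_n$. If $\tilde P$ is close to $P$, then $x_i$ still lies under the $i$-th arch of $\tilde P$. For the interior nodes this remains true after a small shift $\tau\in\R$. Thus
\begin{equation}\label{eq:under}
\eps_i\tilde P(x_i)\leq H_i(\tilde P)\quad(0\leq i\leq n),\qquad
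\eps_i\tilde P(x_i+\tau)\leq H_i(\tilde P)\quad(0<i<n),
\end{equation}
with equality for $\tilde P=P$ and $\tau=0$.

\begin{lemma}\label{lem:end}
For $0\leq j\leq n$, the functions $h\mapsto|P_h^{(j)}(1)|$ and $h\mapsto|P_h^{(j)}(-1)|$ have local linear majorants at every point of $\cC$.
\end{lemma}

\begin{proof}
Let $l_0,\ldots,l_n$ be the Lagrange basis for the nodes of $P$. Each $\eps_il_i$ has a positive leading coefficient and $n$ zeroes in $[-1,1]$, so $\eps_il_i^{(j)}(1)\geq0$. Now apply~\eqref{eq:under} to
\[
|\tilde P^{(j)}(1)|=\sum_{i=0}^n\eps_il_i^{(j)}(1)\cdot\eps_i\tilde P(x_i).
\]
The point $-1$ is treated in the same way, using $(-1)^{n-j}\eps_il_i^{(j)}(-1)\geq0$.
\end{proof}

The next lemma is the key step. The signs of the weights in its proof express V.~Markov's interlacing principle, which also underlies~\cite{BR}. The additional point is that the quadrature formula can be applied to \emph{translates} of $\tilde P$. We write $D$ for differentiation and $\bH$ for the open upper half-plane.

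\begin{lemma}\label{lem:key}
Let $L$ be a product, possibly empty, of operators $D-\lambda$ with $\lambda\in\R$. Let $P\in\Omega$, $z\in\R$ and $\eps\in\{\pm1\}$ satisfy
\begin{equation}\label{eq:crit}
(LP)'(z)=0,\qquad\eps(LP)''(z)<0.
\end{equation}
Then there is a linear form $\ell$ such that $\eps(L\tilde P)(\tilde z)\leq\ell(H(\tilde P))$ for all $(\tilde P,\tilde z)$ near $(P,z)$, with equality at $(P,z)$.
\end{lemma}

\begin{proof}
Put $Q=P'$ and $\Lambda(f)=\eps(Lf)(z)$ for $\deg f\leq n$. The functionals $f\mapsto f(x_i)$, $0<i<n$, and $f\mapsto f^{(n)}$ have common kernel $\R Q$, and $\Lambda(Q)=0$ by~\eqref{eq:crit}. Hence there are real weights such that
\begin{equation}\label{eq:quad}
\Lambda(f)=\sum_{i=1}^{n-1}w_i\,\eps_if(x_i)+w\,f^{(n)}.
\end{equation}
We claim that all weights are nonnegative. With $Q_i=Q/(x-x_i)$ we have
\[
\Lambda(Q_i)=-w_i|P''(x_i)|,\qquad\Lambda(-xQ)=-w\,nP^{(n)},
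\]
where $P''(x_i)\neq0$ and $P^{(n)}>0$. So it suffices to show that $\Lambda(f)\leq0$ for $f=Q_i$ and for $f=-xQ$.

For such $f$ and $\eta>0$, the polynomial $Q+\ii\eta f$ equals $(x-x_i+\ii\eta)Q_i$ or $(1-\ii\eta x)Q$. It has no zeroes in $\bH$. If a nonconstant polynomial $A$ has no zeroes in $\bH$, then $\operatorname{Im}(A'/A)<0$ there, so $A'-\lambda A$ has no zeroes in $\bH$ either. Consequently $LQ+\ii\eta Lf$ is constant or has no zeroes in $\bH$. By~\eqref{eq:crit}, $z$ is a simple zero of $LQ$. For small $\eta$, the polynomial $LQ+\ii\eta Lf$ therefore has a simple zero at
\[
z-\ii\eta\,\frac{(Lf)(z)}{(LQ)'(z)}+O(\eta^2).
\]
This point is not in $\bH$, so $(Lf)(z)/(LQ)'(z)\geq0$. Since $\eps(LQ)'(z)<0$, we get $\Lambda(f)\leq0$, as claimed.

Now apply~\eqref{eq:quad} to $f=\tilde P(\cdot+\tau)$ with $\tau=\tilde z-z$. As $L$ commutes with translations, \eqref{eq:under} yields
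\[
\eps(L\tilde P)(\tilde z)=\sum_{i=1}^{n-1}w_i\,\eps_i\tilde P(x_i+\tau)+w\tilde P^{(n)}
\leq\sum_{i=1}^{n-1}w_iH_i(\tilde P)+w\tilde P^{(n)},
\]
with equality at $(P,z)$. The last term is majorized by Lemma~\ref{lem:end} with $j=n$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:arches}}\label{subsec:proof_arches}
Fix $1\leq k\leq n$ and put $G_h=P_h^{(k-1)}$. By Rolle's theorem, $G_h$ has $n-k+1$ simple zeroes in $(-1,1)$. The zeroes of $G_h'$ are simple as well, and they cut $[-1,1]$ into $n-k+1$ intervals depending smoothly on $h$. Each interval contains one zero of $G_h$ in its interior. If $\eps$ is the sign of $G_h'$ on one of these intervals, then this interval together with $F_h=\eps G_h$ is a branch.

\begin{proposition}\label{prop:concave}
Each of these branches is concave.
\end{proposition}

\begin{proof}
We exhibit local linear majorants of $\beta$, $-\alpha$ and $V$. If $b(h)=1$, the function $\beta$ is covered by Lemma~\ref{lem:end}. Otherwise $b(h)$ is a nondegenerate local maximum of $\eps G_h$, and Lemma~\ref{lem:key} applies with $L=D^{k-1}$, $z=b(h)$ and $\tilde z=b(\tilde h)$. The same argument, with $-\eps$ in place of $\eps$, applies to $-\alpha$.

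If $k=n$, then $V(h,u)=P_h^{(n)}$ is covered by Lemma~\ref{lem:end}. Let $k<n$. Fix $(h,u)$, write $G=G_h$, and let $z\in(a(h),b(h))$ solve $\eps G(z)=u$. Put
\[
\lambda=\frac{G''(z)}{G'(z)},\qquad L=(D-\lambda)D^{k-1}.
\]
Then $LP_h=G'-\lambda G$ has a critical point at $z$. Moreover,
\begin{equation}\label{eq:laguerre}
\eps(LP_h)''(z)=|G'(z)|\,\Big(\frac{G''}{G'}\Big)'(z)<0,
\end{equation}
because $G'$ is nonconstant and real-rooted. For $(\tilde h,\tilde u)$ near $(h,u)$, the corresponding point $\tilde z$ is near $z$. Keeping $\lambda$ fixed, we obtain from Lemma~\ref{lem:key}
\[
V(\tilde h,\tilde u)=\eps G_{\tilde h}'(\tilde z)=\eps(LP_{\tilde h})(\tilde z)+\lambda\tilde u\leq\ell(\tilde h)+\lambda\tilde u,
\]
with equality at $(h,u)$.
\end{proof}

\begin{proof}[Completing the proof of Theorem~\ref{theo:arches}]
Both sides of~\eqref{eq:super} and~\eqref{eq:narrow} are continuous in $P$ and do not change under $P\mapsto-P$. So we may assume that $P=P_h\in\Omega$. For $0<\eta<1$ write
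\[
h=\sum_{r=0}^nh^{[r]},\qquad h^{[r]}:=(1-\eta)h_re_r+\frac{\eta}{n+1}\,h\in\cC.
\]
By Lemma~\ref{lem:coord}, $P_{h^{[r]}}\to h_rB_r$ as $\eta\downarrow0$. Summing Lemma~\ref{lem:branch}(ii) over the branches gives
\[
\int_{-1}^1\varphi(|P_h^{(k)}|)\dd x\geq\sum_{r=0}^n\int_{-1}^1\varphi(|P_{h^{[r]}}^{(k)}|)\dd x,
\]
and~\eqref{eq:super} follows as $\eta\downarrow0$.

To prove~\eqref{eq:narrow}, take $k=1$. The $r$-th arch consists of the part $u\geq0$ of the branch on $[x_{r-1},x_r]$ and the part $u\leq0$ of the branch on $[x_r,x_{r+1}]$. One of the two is absent if $r\in\{0,n\}$. On each part, $|P_h|=|u|$ and $\mathrm dx=\mathrm du/V(h,u)$. Since $h-h^{[r]}\in\cC$, Lemma~\ref{lem:branch}(i) gives $V(h,u)\geq V(h^{[r]},u)$ there, as long as $|u|<h^{[r]}_r$. Hence
\[
\int_{I_r\cap\{|P|<h_r^{[r]}\}}\chi(|P|)\dd x\leq\int_{-1}^1\chi(|P_{h^{[r]}}|)\dd x.
\]
As $\eta\downarrow0$ we have $h_r^{[r]}\uparrow h_r$, and~\eqref{eq:narrow} follows.
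\end{proof}

\section{Proof of Theorem~\ref{theo:trig}: The periodic case}\label{sec:trig}

\subsection{Operators preserving a half-plane}
Fix $S\in\cT_d$. Let $\cS$ be the class of functions
\[
A(\theta)=c\prod_{j=1}^{2d}\sin\frac{\theta-\theta_j}2,\qquad c\in\mathbb C\setminus\{0\},\quad\operatorname{Im}\theta_j\leq0.
\]
These are the complex trigonometric polynomials of degree $d$ with $\widehat A(d)\widehat A(-d)\neq0$ and no zeroes in $\bH$. The real-valued members of $\cS$ form $\cT_d$.

We use the following case of Szeg\H{o}'s composition theorem~\cite{szego}. If $\sum_j\binom nja_j\zeta^j$ and $\sum_j\binom njb_j\zeta^j$ have degree $n$ and all their zeroes lie in the closed unit disk, then the same is true of $\sum_j\binom nja_jb_j\zeta^j$.

\begin{lemma}\label{lem:preserve}
The operators $A\mapsto A\boxtimes S$ and $D-\lambda$, $\lambda\in\R$, map $\cS$ into itself. If $T\in\cT_d$ has simple zeroes, then so does $T\boxtimes S$.
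\end{lemma}

\begin{proof}
Both operators multiply $\widehat A(\pm d)$ by nonzero numbers. For the first one, apply Szeg\H{o}'s theorem with $n=2d$ and $\zeta=\ee^{-\ii\theta}$. For the second, note that $A'/A=\frac12\sum_j\cot\frac{\theta-\theta_j}2$ has negative imaginary part in $\bH$.

Suppose that $T$ has simple zeroes and that $T\boxtimes S$ has a zero $z$ of multiplicity $m\geq2$. Choose a real $c$ such that $f=\cos(d\theta+c)$ satisfies $(f\boxtimes S)(z)\neq0$. For small real $\eta$ we have $T+\eta f\in\cT_d$, so all zeroes of $(T+\eta f)\boxtimes S$ are real. But its $m$ zeroes near $z$ are, to leading order, the solutions of $(\theta-z)^m=c'\eta$ with a real $c'\neq0$. For $c'\eta<0$ some of them are not real, a contradiction.
\end{proof}

\subsection{Heights and quadrature}
The zeroes of $T\in\cT_d$ divide the circle into arcs $I_0,\ldots,I_{2d-1}$, possibly degenerate. Let $H_i$ be the maximum of $|T|$ on $I_i$. In this section, $\cC=(0,\infty)^{2d}$, and $\Omega$ is the set of $T\in\cT_d$ with simple zeroes such that $T(0)>0$ and $T'(0)=0$. For $T\in\Omega$, let $0=x_0<\ldots<x_{2d-1}<2\pi$ be the zeroes of $T'$. We label the arcs so that $H_i=(-1)^iT(x_i)$. A real trigonometric polynomial of degree at most $d$ that vanishes at all $x_i$ is a multiple of $T'$.

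\begin{lemma}\label{lem:coord_trig}
The map $H:\Omega\to\cC$ is a diffeomorphism, with a homogeneous inverse $h\mapsto T_h$. If $h\to ce_r$ with $c>0$, then along a subsequence $T_h$ converges to a translate of $\pm cU$.
\end{lemma}

\begin{proof}
The set $\Omega$ is open in the $2d$-dimensional space defined by $T'(0)=0$. Its elements are the products $c_0\prod_{j=1}^{2d}(\cos\frac\theta2+a_j\sin\frac\theta2)$ with $c_0>0$, $a_1<\ldots<a_{2d}$ and $\sum_ja_j=0$. So $\Omega$ is connected. The differential of $H$ is $f\mapsto((-1)^if(x_i))_i$. An element of its kernel is a multiple of $T'$ with $f'(0)=0$, and it vanishes because $T''(0)\neq0$.

Suppose that $H(T_j)\to h\neq0$. Along a subsequence, the zeroes of $T_j$ converge and $T_j\to T\in\cT_d$. The limit has heights $h$, and $T(0)=h_0$, $T'(0)=0$. If $h\in\cC$, no arc degenerates and $T\in\Omega$. So $H$ is proper, and it is a diffeomorphism as in Lemma~\ref{lem:coord}. If $h=ce_r$, all zeroes of $T$ coincide modulo $2\pi$.
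\end{proof}

\begin{lemma}\label{lem:key_trig}
Let $L$ be the operator $f\mapsto f\boxtimes S$ followed by finitely many operators $D-\lambda$ with $\lambda\in\R$. Let $T\in\Omega$, $z\in\R$ and $\eps\in\{\pm1\}$ satisfy $(LT)'(z)=0$ and $\eps(LT)''(z)<0$. Then there is a linear form $\ell$ such that $\eps(L\tilde T)(\tilde z)\leq\ell(H(\tilde T))$ for all $(\tilde T,\tilde z)\in\Omega\times\R$ near $(T,z)$, with equality at $(T,z)$.
\end{lemma}

\begin{proof}
The functional $\Lambda(f)=\eps(Lf)(z)$ annihilates $Q=T'$. Hence
\[
\Lambda(f)=\sum_{i=0}^{2d-1}w_i(-1)^if(x_i)
\]
for all real trigonometric polynomials $f$ of degree at most $d$. One such polynomial is $Q_i=Q\cot\frac{\theta-x_i}2$, and $\Lambda(Q_i)=-2w_i|T''(x_i)|$. For $0<\eta<1$, the identity
\[
\sin y+\ii\eta\cos y=\sqrt{1-\eta^2}\,\sin(y+\ii\operatorname{artanh}\eta)
\]
shows that $Q+\ii\eta Q_i\in\cS$. By Lemma~\ref{lem:preserve}, $LQ+\ii\eta LQ_i$ has no zeroes in $\bH$. Following the simple zero $z$ of $LQ$ as in Lemma~\ref{lem:key}, we obtain $\Lambda(Q_i)\leq0$, that is, $w_i\geq0$. Finally, $L$ commutes with translations, so
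\[
\eps(L\tilde T)(\tilde z)=\sum_iw_i(-1)^i\tilde T(x_i+\tilde z-z)\leq\sum_iw_iH_i(\tilde T),
\]
with equality at $(T,z)$.
\end{proof}

\begin{proof}[Completing the proof of Theorem~\ref{theo:trig}]
Put $G_h=T_h\boxtimes S$. By Lemma~\ref{lem:preserve} and Rolle's theorem, $G_h$ and $G_h'$ each have $2d$ simple zeroes per period, and these interlace. Since $\cC$ is simply connected, the zeroes of $G_h'$ can be enumerated as smooth functions $y_m(h)$, $m\in\Z$, increasing in $m$. They are constant along rays in $\cC$. The intervals $[y_{m-1}(h),y_m(h)]$, $1\leq m\leq2d$, cover a period, and each carries a branch $F_h=\pm G_h$.

These branches are concave. Indeed, the proof of Proposition~\ref{prop:concave} applies with $D^{k-1}$ replaced by convolution with $S$, and Lemma~\ref{lem:key} replaced by Lemma~\ref{lem:key_trig}. All endpoints are now critical points, so Lemma~\ref{lem:end} is not needed. Inequality~\eqref{eq:laguerre} holds because $(G''/G')'(z)=-\frac14\sum_{m=1}^{2d}\sin^{-2}\frac{z-y_m}2$.

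Split $h$ into $2d$ vectors $h^{[r]}$ as in Section~\ref{subsec:proof_arches}. By Lemma~\ref{lem:coord_trig}, along a sequence $\eta\downarrow0$ each $T_{h^{[r]}}$ converges to a translate of $\pm h_rU$. Hence $G_{h^{[r]}}$ converges to a translate of $\pm h_rS$. As before, Lemma~\ref{lem:branch}(ii), and Lemma~\ref{lem:branch}(i) in the case $S=U$, give
\[
\int\varphi(|(T\boxtimes S)'|)\dd\theta\geq\sum_{r=0}^{2d-1}\int\varphi(H_r|S'|)\dd\theta,\qquad
\int_{I_r}\chi(|T|)\dd\theta\leq\int\chi(H_rU)\dd\theta.
\]
By translation invariance and continuity, these inequalities extend from $\Omega$ to $\cT_d$. The argument of Section~\ref{subsec:deduction} now yields~\eqref{eq:young}. It also shows that~\eqref{eq:young} is strict if $p<\infty$ and $T$ has two nonzero heights. The polynomials with a single nonzero height are the multiples of translates of $U$, and for them equality is evident. Finally, \eqref{eq:trig} follows from~\eqref{eq:diff_conv} by taking $S=U^{(k-1)}\in\cT_d$.
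\end{proof}

\section{Analysis of the minimum over \texorpdfstring{$r$}{r}}\label{sec:which}

In this section we prove Theorem~\ref{theo:which}. Put $R(r)=\|B_r^{(k)}\|_p/\|B_r\|_q$. Since $R(r)=R(n-r)$, we may assume that $r\leq n/2$. For $r\geq1$, $s=n-r$ and $q<\infty$, Euler's Beta integral gives
\begin{equation}\label{eq:beta}
\|B_r\|_q^q=\frac2{nq+1}\,\frac{\omega(rq)\,\omega(sq)}{\omega(nq)},\qquad\omega(x):=\frac{\Gamma(x+1)}{(x/\ee)^x}.
\end{equation}
By Stirling's formula, $\omega(x)=\sqrt{2\pi x}\,\ee^{\vartheta(x)}$, where $\vartheta$ is decreasing and $0<\vartheta(x)<1/(12x)$.

\subsection{The first derivative}

\begin{proof}[Proof of Theorem~\ref{theo:which}(i)]
We have $(\log\omega)''(x)=\sum_{j\geq1}(x+j)^{-2}-1/x<0$. By~\eqref{eq:beta}, $\|B_r\|_q$ is nondecreasing for $1\leq r\leq n/2$. It remains to show that $\|B_r'\|_p$ is nonincreasing in this range.

Put $\rho=r/n$ and $t=(1+x)/2$. Then $|B_r|=\ee^{-nK}$ with
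\[
K(\rho,t)=\rho\log\frac\rho t+(1-\rho)\log\frac{1-\rho}{1-t}.
\]
We treat $\rho\in(0,\frac12]$ as a real parameter. For $v>0$, let $t_-<\rho<t_+$ be the solutions of $K=v$, and put $u_\pm=|K_t(\rho,t_\pm)|$. At these points $|B_r'|=\frac n2\ee^{-nv}u_\pm$. So for $p<\infty$,
\begin{equation}\label{eq:levels}
\|B_r'\|_p^p=n\Big(\frac n2\Big)^{p-1}\int_0^\infty\ee^{-npv}\big(u_+^{p-1}+u_-^{p-1}\big)\dd v.
\end{equation}

Introduce the variable $y=\log\frac t{1-t}-\log\frac\rho{1-\rho}$. Then $K=\log(1-\rho+\rho\ee^y)-\rho y$. This function of $y$ vanishes at $0$ together with its derivative. Its second derivative is $\frac14\cosh^{-2}\big(\frac12(y+\log\frac\rho{1-\rho})\big)$, which is at least as large at $y>0$ as at $-y$. Hence the values $y_-<0<y_+$ corresponding to $t_\pm$ satisfy $y_+\leq|y_-|$.

Put $c=\frac12\coth\frac y2$. We have
\[
K_\rho=-y,\qquad K_t=\frac{t-\rho}{t(1-t)},\qquad K_{tt}=\frac{(t-\rho)^2+\rho(1-\rho)}{t^2(1-t)^2},\qquad\frac{\rho(1-\rho)}{t-\rho}=c+\rho-\frac12 .
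\]
Differentiating in $\rho$ at fixed $v$ gives $\frac{\mathrm d}{\mathrm d\rho}\log|K_t|=-\frac1{t-\rho}+yK_{tt}/K_t^2$. This can be written as
\[
\Delta_\pm:=\rho(1-\rho)\frac{\mathrm d}{\mathrm d\rho}\log u_\pm=X(y_\pm)-\Big(\frac12-\rho\Big)Y(y_\pm),
\]
where $X(y)=y(c^2+\frac14)-c$ and $Y(y)=y\coth\frac y2-1$. The function $Y$ is even, positive, and increasing in $|y|$. The function $X$ is odd and increasing, since $X(0+)=0$ and $X'(y)=c\,(\sinh y-y)/(2\sinh^2\frac y2)>0$ for $y>0$. From $y_+\leq|y_-|$ we conclude that
\[
\Delta_++\Delta_-\leq0\leq\Delta_+-\Delta_-,\qquad\text{that is,}\qquad\Delta_-\leq-|\Delta_+|.
\]
In particular, $u_+/u_-$ is nondecreasing in $\rho$. It equals $1$ at $\rho=\frac12$, so $u_+\leq u_-$. It follows that $u_+^{p-1}\Delta_++u_-^{p-1}\Delta_-\leq0$. Thus the integrand in~\eqref{eq:levels} is nonincreasing in $\rho$. So is
\begin{equation}\label{eq:sup}
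\tfrac2n\|B_r'\|_\infty=\sup_{v>0}\ee^{-nv}u_-,
\end{equation}
which covers $p=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:which}(ii)]
Let $n\geq4$, $r=\lfloor n/2\rfloor$ and $m=\|B_r'\|_\infty$. We must show that $R(r)\leq R(0)$. For $n=4$ we have $m=8/(3\sqrt3)<\frac85$. For $n=5$ the maximum is attained at $x=-(1+\sqrt6)/5$, and $m=1.96\ldots<2$. The right-hand side of~\eqref{eq:sup} is nonincreasing in both $n$ and $\rho$. Comparing even $n$ with $n=4$ and odd $n$ with $n=5$, we get $2m/n\leq\frac45$ for all $n\geq4$. This settles $p=\infty$, where $R(0)=n/2$.

Let $p<\infty$. Since $\|B_r'\|_1=2$, we have $\|B_r'\|_p^p\leq2m^{p-1}$. Since $rs\geq n$, formula~\eqref{eq:beta} gives $\|B_r\|_p^p\geq2\sqrt{2\pi p}/(np+1)$. On the other hand,
\[
R(0)^p=\Big(\frac n2\Big)^p\frac{np+1}{(n-1)p+1}\geq\Big(\frac n2\Big)^{p-1}\frac{np+1}{2p}.
\]
Using $(\frac54)^{p-1}\geq\frac{p+4}5\geq\frac45\sqrt p$, we arrive at
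\[
\frac{R(r)^p}{R(0)^p}\leq\sqrt{\frac{2p}\pi}\,\Big(\frac45\Big)^{p-1}\leq\sqrt{\frac{25}{8\pi}}<1.\qedhere
\]
\end{proof}

\subsection{Asymptotics for large degree}
We now prove Theorem~\ref{theo:which}(iii), in three steps. The maximum of $|B_r|$ is attained at $\delta=2r/n-1$. Let $\kappa$ be the right-hand side of~\eqref{eq:asympt}.

\medskip\noindent
\textit{Maxima close to an endpoint}. Let $n>2k$ and $r\leq n/2$, and put $w=\|B_r\|_1$. By~\eqref{eq:beta} and $\|B_0\|_1=2/(n+1)$, we have $w\leq C\sqrt{r+1}/n$ with an absolute constant $C$. Let $b$ equal $|B_r|$ on $[\delta,1]$ and $0$ on $(1,\infty)$. This function is nonincreasing and of class $C^k$. So for $\eta=2^{k+1}w$ we have $b(\delta+\eta)\leq w/\eta=2^{-k-1}$. Hence the $k$-th forward difference of $b$ at $\delta$ with step $\eta$ has modulus at least $\frac12$. This difference is the integral of $b^{(k)}(\delta+t_1+\ldots+t_k)$ over $[0,\eta]^k$. By H\"older's inequality its modulus is at most $\eta^{k-1/p}\|B_r^{(k)}\|_p$. Together with $\|B_r\|_q\leq w^{1/q}$, this gives
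\[
R(r)\geq c\,w^{-\gamma}\geq c'\Big(\frac{n^2}{r+1}\Big)^{\gamma/2},
\]
where $c,c'>0$ depend only on $k,p,q$. As $\gamma>0$, we can fix $\delta_*\in(0,1)$ such that, for large $n$,
\begin{equation}\label{eq:far}
R(r)\geq2\kappa\,n^{\gamma/2}\qquad\text{whenever }|\delta|>\delta_*.
\end{equation}

\medskip\noindent
\textit{Gaussian approximation}. From now on $|\delta|\leq\delta_*$, constants may depend on $\delta_*$, and norms of functions of $t$ are taken over $\R$. Put
\[
A_\pm=1\pm s\sqrt{\frac{1\mp\delta}{1\pm\delta}},\qquad\Phi(\delta,s)=\frac{1+\delta}2\log A_++\frac{1-\delta}2\log A_- .
\]
For real $n>0$, let $f_{n,\delta}(t)=\exp(n\Phi(\delta,t/\sqrt n))$ where $A_\pm>0$, and $f_{n,\delta}(t)=0$ elsewhere. For large $n$, this is a $C^{k+2}$ function of $(\delta,t)$. The substitution $x=\delta+t\sqrt{(1-\delta^2)/n}$ turns $|B_r|$ into $f_{n,\delta}$. Thus
\begin{equation}\label{eq:scaled}
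R(r)=\Big(\frac n{1-\delta^2}\Big)^{\gamma/2}\frac{\|f_{n,\delta}^{(k)}\|_p}{\|f_{n,\delta}\|_q}.
\end{equation}
We claim that for $0\leq j\leq2$ and $0\leq l\leq k$, uniformly in $|\delta|\leq\delta_*$,
\begin{equation}\label{eq:conv}
\partial_\delta^j\partial_t^l(f_{n,\delta}-g)\to0\quad\text{in }L^1(\R)\cap L^\infty(\R)\quad\text{as }n\to\infty.
\end{equation}
Near $s=0$ we have $\Phi=-s^2/2+s^3\Psi(\delta,s)$ with a smooth $\Psi$. This gives~\eqref{eq:conv} locally uniformly in $t$, and it remains to control the tails.

On the set where $A_\pm>0$, the quantities $|s|$ and $A_\pm$ are bounded above. There $\partial_s^2\Phi\leq-c<0$, so that $\Phi\leq-cs^2/2$. Also, for $1\leq j+l\leq k+2$,
\[
|\partial_\delta^j\partial_s^l\Phi|\leq C|s|^{\max(2-l,0)}(A_+A_-)^{-j-l}.
\]
The corresponding derivative of $\log f_{n,\delta}$ is therefore at most $C(1+t^2)(A_+A_-)^{-j-l}$ in modulus. By the chain rule, for $j+l\leq k+2$,
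\[
|\partial_\delta^j\partial_t^lf_{n,\delta}|\leq C(1+t^2)^{k+2}(A_+A_-)^{-k-2}\ee^{n\Phi}.
\]
With $n_1=2(k+2)/(1-\delta_*)$ we have $\ee^{n_1\Phi}\leq C(A_+A_-)^{k+2}$. So for $n\geq2n_1$ the right-hand side is at most $C(1+t^2)^{k+2}\ee^{-ct^2/4}$. This proves~\eqref{eq:conv}.

By~\eqref{eq:scaled} and~\eqref{eq:conv}, $R(\lfloor n/2\rfloor)\sim\kappa\,n^{\gamma/2}$. In view of~\eqref{eq:far}, for large $n$ every minimizer satisfies $|\delta|\leq\delta_*$.

\medskip\noindent
\textit{Comparison with the central value}. By symmetry we may now take $\delta\geq0$. The value $r=\lceil n/2\rceil$ corresponds to $\delta_0=0$ for even $n$, and to $\delta_0=1/n$ for odd $n$. Any larger $r$ corresponds to some $\delta>0$ with $\delta\geq3\delta_0$. Below, $o(1)$ refers to $n\to\infty$ and is uniform in such $\delta\leq\delta_*$.

Write $\delta_0=\lambda\delta+(1-\lambda)(-\delta)$ with $\lambda\in[0,1]$. By~\eqref{eq:conv} with $j=2$, the error of linear interpolation satisfies
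\[
\big\|f^{(k)}_{n,\delta_0}-\lambda f^{(k)}_{n,\delta}-(1-\lambda)f^{(k)}_{n,-\delta}\big\|_p=o(1)\delta^2.
\]
Since $f_{n,-\delta}(t)=f_{n,\delta}(-t)$, the triangle inequality gives $\|f^{(k)}_{n,\delta_0}\|_p\leq\|f^{(k)}_{n,\delta}\|_p+o(1)\delta^2$.

The denominator in~\eqref{eq:scaled} equals $1$ if $q=\infty$. If $q<\infty$, its $q$-th power is $q^{-1/2}\int f_{nq,\delta}\dd t$. This is an even function of $\delta$ whose second derivative is $o(1)$ by~\eqref{eq:conv}. In both cases $\|f_{n,\delta}\|_q=(1+o(1)\delta^2)\|f_{n,\delta_0}\|_q$. Altogether,
\[
\log\frac{R(r)}{R(\lceil n/2\rceil)}\geq\frac\gamma2(\delta^2-\delta_0^2)-o(1)\delta^2\geq\Big(\frac{4\gamma}9-o(1)\Big)\delta^2,
\]
which is positive for large $n$. This identifies the minimizers, and~\eqref{eq:asympt} follows. \qed

\end{document}
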